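\documentclass[10pt,aps,prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb,stmaryrd}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Classification of singular hypersurfaces in generalized coupling theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this article, we determine which thin shells in generalized coupling theories are limits of smooth solutions obeying the null energy condition. If the eigenvalues of the coupling tensor stay in a compact regular range, the possible surface stresses are exactly the superpositions of null dust. The MEMe model lies outside this class, and we treat it with a sharp bound on the Einstein frame energy-momentum tensor that holds for arbitrary subcritical stresses. For a negative coupling $q$ and nonnegative density, the shells are again exactly those made of null dust. For positive $q$, they are exactly the superpositions of null dust, dust, strings and domain walls. For shells under tension, we obtain the junction condition in terms of the Jordan frame surface stress. It is nonlinear and independent of $q$, and it implies that a thin scalar wall gravitates with $64/27$ times its flat space tension. These results also bound the curvature of static stars independently of their density profile, and exclude spherical thin-shell gravastars for both signs of $q$.
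\end{abstract}

\maketitle

\section{Introduction}

In a generalized coupling theory (GCT), matter responds to a Jordan frame metric $\fg_{\mu\nu}$, which is built from the Einstein frame metric $g_{\mu\nu}$ and an auxiliary coupling tensor $A_\mu{}^\alpha$ \cite{Carloni,FC}. The best studied example is the minimal exponential measure (MEMe) model. It has one parameter $q$, whose inverse sets a critical density, and it has been examined in the post-Newtonian limit \cite{PPN} and as a source of compact objects supported by dust \cite{Dust}.

Auxiliary fields are known to produce curvature singularities where matter varies sharply \cite{PS}. Feng, Mukohyama and Carloni \cite{FMC} addressed this problem for GCTs. They derived the Israel conditions \cite{Israel} in the Einstein frame from a variational principle, rewrote them in Jordan frame variables, and argued with examples that sharp gradients need not be pathological. They regard a singular hypersurface as an idealized thin layer, but its surface stress $S^{\mu\nu}$ enters their formalism through a separately specified surface action. This leaves two questions open. Which $S^{\mu\nu}$ can a layer of bulk matter produce? And how is $S^{\mu\nu}$ related to the Jordan frame stress of that matter?

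Several earlier results bear on these questions. Lambaga, Feng, Hsia and Chen \cite{Dust} proved that in the MEMe model with $q>0$, a perfect fluid of nonnegative pressure has Einstein frame density at most $7/(9q)$. Such a bound does not settle the matter, since shells can be anisotropic, under tension, or highly boosted. In Palatini $f(R)$ gravity, shells are required to be traceless so that no ill-defined products of distributions appear \cite{ORG}, and the same principle has been applied to general metric theories \cite{Senovilla}. Conclusions of this kind can depend on how the products are treated \cite{DKS,Bueno}. Corrections to the tension of domain walls have been studied in Eddington-inspired Born-Infeld gravity \cite{AS}.

In this article, we work directly with limits of smooth solutions, so that no product of distributions is needed. We answer the first question with conditions that are necessary and sufficient. The necessity proofs assume no symmetry, equation of state or layer profile, and allow hypersurfaces of any causal type. We answer the second question for shells under tension in the MEMe model.

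The paper is organized as follows. Section~\ref{sec:GC} collects the field equations. Section~\ref{sec:SH} classifies shells for a regular coupling tensor. Section~\ref{sec:MEMe} treats the MEMe model, and Sec.~\ref{sec:SG} applies the results to sharp gradients. We conclude in Sec.~\ref{sec:FR}. The solutions that prove sufficiency are constructed in the Appendix.

The signature is $(-,+,+,+)$, and we omit the cosmological constant. Gothic letters and hats denote Jordan frame quantities. Symbols without indices are mixed tensors, treated as matrices; in particular, $\fT=\fg^{-1}\fT_{\cdot\cdot}$ and $T=g^{-1}T_{\cdot\cdot}$. We write $I$ for the identity, $|A|$ for $\det A$, and $vv$ for $v^\mu v^\nu$. The parameter $q\neq0$ is held fixed in all limits.

\section{Generalized coupling theories}\label{sec:GC}

\subsection{Action and field equations}

We consider the theories of Ref.~\cite{FC}, with action
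\begin{equation}
\int d^4x\left\{\sqrt{-g}\left[\frac{R}{2\kappa}+\frac{1-F}{q}\right]+\sqrt{-\fg}\,L_{\rm m}[\varphi,\fg]\right\}
\end{equation}
and $\fg_{\mu\nu}=\Psi A_\mu{}^\alpha A_\nu{}^\beta g_{\alpha\beta}$. Here $A$ is symmetric with respect to $g$, while $F$ and $\Psi>0$ are smooth functions of the traces of powers of $A$, equal to one at $A=I$. The derivatives $F_A:=\partial F/\partial A$ and $\psi_A:=\partial\ln\Psi/\partial A$ are then polynomials in $A$. In terms of $N:=\Psi^2|A|\,A\fT A^{-1}$, the field equations are
\begin{gather}
G=\kappa T,\qquad T=N+\frac{1-F}{q}\,I,\label{EFE}\\
NA^{-1}+A^{-1}N+(\tr N)\,\psi_A=\frac{2}{q}F_A.\label{Aeq0}
\end{gather}

We work on the branch on which $A$ has positive eigenvalues, as it does in vacuum. There the map $X\mapsto XA^{-1}+A^{-1}X$ is injective. The commutator of Eq.~\eqref{Aeq0} with $A$ shows that $[N,A]$ lies in its kernel, so $N$ commutes with $A$. Hence $N=\Psi^2|A|\,\fT$, and
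\begin{equation}\label{Aeq}
N+\tfrac12(\tr N)\,A\psi_A=\frac1q\,AF_A.
\end{equation}
The trace of this equation determines $\tr N$ whenever
\begin{equation}
D:=1+\tfrac12\tr(A\psi_A)\neq0 .
\end{equation}
We call $A$ \emph{regular} if its eigenvalues are positive and $D\ne0$. In that case $T$ is a polynomial in $A$ whose coefficients depend continuously on the eigenvalues of $A$. It follows that the eigenvalues of $T$ are bounded as long as those of $A$ stay in a compact subset of the regular range.

\subsection{Conservation and energy conditions}

For a tensor $X$ that is symmetric with respect to a metric $\gamma$, the divergence times $\sqrt{-\gamma}$ is
\[
\partial_\mu(\sqrt{-\gamma}\,X^\mu{}_\nu)-\tfrac12\sqrt{-\gamma}\,\tr(X\gamma^{-1}\partial_\nu\gamma).
\]
We apply this in both frames, using $\sqrt{-\fg}\,\fT=\sqrt{-g}\,N$ and $\fg=\Psi gA^2$. Since $[N,A]=0$, Eq.~\eqref{Aeq} gives
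\begin{align}
&\tfrac12\tr\left[N(\fg^{-1}\partial_\nu\fg-g^{-1}\partial_\nu g)\right]\nonumber\\
&\quad=\tr(NA^{-1}\partial_\nu A)+\tfrac12(\tr N)\,\partial_\nu\ln\Psi=\frac{\partial_\nu F}{q},
\end{align}
and therefore
\begin{equation}\label{cons}
\sqrt{-\fg}\,\hat\nabla_\mu\fT^\mu{}_\nu=\sqrt{-g}\,\nabla_\mu T^\mu{}_\nu .
\end{equation}
Thus $\fT$ is conserved for every solution of Eqs.~\eqref{EFE} and \eqref{Aeq}.

A vector $k$ is null for $\fg$ exactly when $Ak$ is null for $g$, and then $T(Ak,Ak)=\Psi|A|\,\fT(k,k)$. The null energy condition (NEC) therefore holds in one frame if and only if it holds in the other. A tensor obeying the NEC is of Hawking--Ellis type I or II \cite{HE,MV}. That is, in some orthonormal frame $(u,e_1,e_2,e_3)$,
\begin{equation}\label{HE}
T^{\cdot\cdot}=\rho\,uu+\sum_{i}p_i\,e_ie_i+\mu\,kk,\qquad p_i\geq-\rho,
\end{equation}
where either $\mu=0$, or $\mu>0$, $k=u+e_1$ and $p_1=-\rho$. In both cases the eigenvalues are $-\rho,p_1,p_2,p_3$.

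We call a smooth solution $(g,A,\fT)$ \emph{admissible} if $A$ has positive eigenvalues and $\fT$ obeys the NEC. No equation of state is imposed. We say that a theory has a \emph{GR limit} if every $T$ of the form \eqref{HE} with small enough eigenvalues comes from a solution $(A,\fT)$ of the algebraic equations, which depends smoothly on $T$ and is such that the eigenvalues of $A$ tend to one as those of $T$ tend to zero.

\section{Singular hypersurfaces and junction conditions}\label{sec:SH}

\subsection{Shells as limits of smooth layers}

Consider a family of admissible solutions labeled by $\epsilon\to0$. We say that it converges to a \emph{shell} on a hypersurface $\Sigma$ if $g_\epsilon$ converges locally uniformly to a Lorentzian metric $g$, and if, as distributions,
\begin{equation}\label{shell}
T_\epsilon^{\mu\nu}\longrightarrow T_{\rm reg}^{\mu\nu}+S^{\mu\nu}\delta_\Sigma .
\end{equation}
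Here $T_{\rm reg}$ is locally integrable, and $S$ is continuous and tangent to $\Sigma$. Nothing is assumed about the convergence of $A_\epsilon$ or $\fg_\epsilon$. The notation $O(1)$ will mean locally bounded, uniformly in $\epsilon$.

This definition includes the usual thin-layer limit. If $g$ is smooth on each side of $\Sigma$ and the first derivatives of $g_\epsilon$ converge locally in $L^2$, then the curvatures converge as distributions \cite{GT}, and Eq.~\eqref{shell} holds. On a timelike $\Sigma$, with induced metric $h_{ab}$ and unit normal $n$ pointing to the $+$ side, one then has the Israel condition
\begin{equation}\label{Israel}
\llbracket K^a{}_b-K^c{}_c\,\delta^a{}_b\rrbracket=-\kappa S^a{}_b .
\end{equation}

Two convex cones of contravariant tensors will appear. The cone $\cN$ consists of the finite sums of null dyads $kk$. The cone $\cB$ consists of the finite sums of null dyads and positive multiples of $-\Pi^{\mu\nu}$, where $\Pi$ is the orthogonal projector onto a timelike subspace. Subspaces of dimension one, two and three describe dust, strings and domain walls, respectively. We write $\cN_\Sigma$ and $\cB_\Sigma$ for the cones built from vectors and subspaces tangent to $\Sigma$.

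All generators obey the dominant energy condition. When they are normalized to unit energy density in a fixed frame, they form a compact set, because a projector boosted without limit tends to a null dyad (compare Ref.~\cite{BNO}). By Carath\'eodory's theorem, the cones are closed.

We need one property of the limit \eqref{shell}. Let $\mathcal C$ be either $\cB$ or the cone of positive semidefinite tensors, and suppose that
\begin{equation}\label{Q}
T_\epsilon^{\mu\nu}=Q^{\mu\nu}_\epsilon+O(1),\qquad Q_\epsilon\in\mathcal C .
\end{equation}
Then $S\in\mathcal C$. If in addition $\tr T_\epsilon=O(1)$, then $\tr S=0$.

To prove this, note that locally all components of $Q_\epsilon$ are bounded by a multiple of one fixed linear combination of them. This is $\delta_{\mu\nu}Q_\epsilon^{\mu\nu}$ for semidefinite tensors, and $Q_\epsilon^{tt}$ for $\cB$, with $t$ a local time function. Pairing that combination with a nonnegative test function shows that $T_\epsilon$ is locally bounded in $L^1$. The convergence \eqref{shell} therefore holds in the sense of measures, and it survives multiplication by uniformly convergent continuous functions.

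We may thus pass to components in uniformly convergent orthonormal frames, in which $\mathcal C$ is a fixed closed cone. For a continuous $\chi\geq0$ of small compact support, $\int\chi T_\epsilon$ lies within a distance $c\int\chi$ of $\mathcal C$, with $c$ independent of $\epsilon$ and $\chi$. Let $\epsilon\to0$, and then shrink the support of $\chi$ to $\Sigma$, keeping $\chi$ bounded and $\chi|_\Sigma$ fixed. This gives $\int_\Sigma\chi S\in\mathcal C$, and so $S\in\mathcal C$ by continuity. The same two limits, applied to $\int\chi\tr T_\epsilon$, give the statement about the trace.

\subsection{Shells with a regular coupling tensor}

Suppose that the eigenvalues of $T_\epsilon$ are $O(1)$. Its components can still diverge, because the frame in Eq.~\eqref{HE} may be boosted without limit. However,
\begin{equation}
T^{\cdot\cdot}+\rho\,g^{\cdot\cdot}=\sum_i(\rho+p_i)\,e_ie_i+\mu\,kk
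\end{equation}
is positive semidefinite, and both $\rho$ and $\tr T$ are bounded. By the preceding subsection, $S$ is positive semidefinite and traceless.

If $S$ has rank $m$, we may write $S=\sum_{j=1}^m v_jv_j$, with linearly independent vectors $v_j$ tangent to $\Sigma$ and $\sum_j g(v_j,v_j)=0$. We now use a standard argument for rank-one decompositions \cite{SZ}. If the $v_j$ are not all null, one of them is spacelike and another is timelike. Rotating this pair into each other preserves $S$, and at some angle it makes one of the two null. After at most $m$ steps, all the vectors are null. Together with the construction in the Appendix, this proves the following.

\result{1}{In any GCT, let a shell be a limit of admissible solutions for which the eigenvalues of $T_\epsilon$ are $O(1)$. This is the case if the eigenvalues of $A_\epsilon$ stay in a compact subset of the regular range. Then $S\in\cN_\Sigma$. Conversely, if the theory has a GR limit, every element of $\cN_\Sigma$ is the surface stress of a planar shell between vacuum regions, obtained from admissible solutions in which the eigenvalues of $A_\epsilon$ tend to one.}

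Thus a spacelike hypersurface carries no shell, and a null one carries only null dust along its generators. On a timelike hypersurface, a shell with surface density $\sigma$ and principal pressures $P_1,P_2$ is allowed exactly when
\begin{equation}\label{edge}
P_1\ge0,\qquad P_2\geq0,\qquad \sigma=P_1+P_2 .
\end{equation}
Shells of dust and domain walls, for instance, are excluded. If the components of the frame in Eq.~\eqref{HE} and the coefficient $\mu$ are also bounded, then $T_\epsilon=O(1)$ and $S=0$.

\section{The MEMe model}\label{sec:MEMe}

\subsection{Field equations and a bound on the source}

The MEMe model has $\Psi=e^{(4-\tr A)/2}$ and $F=\Psi^2|A|$. Define
\begin{equation}
J:=I-q\fT,\qquad E:=I-qT .
\end{equation}
Equation~\eqref{Aeq} becomes $J=\frac14(\tr J)A$. We call matter \emph{subcritical} if $J$ has positive eigenvalues, and in this model we include that condition in the definition of an admissible solution. Under the NEC, it means $\hat\rho<1/|q|$ for $q<0$, and $\hat p_i<1/q$ for $q>0$. These are the critical values at which $A$ degenerates. For subcritical matter, $\tr A=4$, $\Psi=1$, and
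\begin{equation}\label{map}
E=|A|\,J,\qquad A=\frac{4J}{\tr J}=\frac{4E}{\tr E}.
\end{equation}
Any $E$ with positive eigenvalues determines $A$ and $J$ through these relations, so the model has a GR limit. On the other hand, $D=1-\frac14\tr A$ vanishes on every solution. The coupling tensor is never regular, and a separate bound on $T$ is needed.

The inequality of arithmetic and geometric means, which was used for perfect fluids in Ref.~\cite{Dust}, supplies one for general stresses. Let $J_i$ and $E_i$, $i=0,\dots,3$, be the eigenvalues. First, $|A|\le1$, so $E_j\leq J_j$. Next, if $i,j,k,l$ are distinct,
\begin{equation}
E_i=4J_j\,\frac{256\,(J_i/2)^2J_kJ_l}{(\tr J)^4}\leq4J_j\left(1-\frac{J_j}{\tr J}\right)^4 .
\end{equation}
For the eigenvalues $(2s,s,s,1)$, the largest $E_i$ tends to $4$ as $s\to\infty$. We obtain the following.

\result{2}{For subcritical matter, $0<E_i<4\min_jJ_j$ for every $i$. The constant $4$ is optimal.}

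A single eigenvalue in the Jordan frame therefore controls all four in the Einstein frame. If
\begin{equation}\label{B}
\min_jJ_j\leq b
\end{equation}
for a constant $b$, every eigenvalue $\lambda$ of $T$ satisfies
\begin{equation}\label{window}
1-4b<q\lambda<1 .
\end{equation}
Condition \eqref{B} holds with $b=1$ if $q<0$ and $\hat\rho\geq0$, or if $q>0$ and at least one principal pressure is nonnegative.

\subsection{Singular hypersurfaces in the MEMe model}

If condition \eqref{B} holds uniformly in $\epsilon$, Result~1 applies. It remains to treat $q>0$ without this condition.

Order the pressures in Eq.~\eqref{HE} increasingly, and put $E_0=1+q\rho$, $E_i=1-qp_i$ and $E_4=0$. The NEC and subcriticality give $E_0\geq E_1\geq E_2\geq E_3>0$. Let $\Pi_d$ project onto the span of $u,e_1,\dots,e_{d-1}$. Then
\begin{equation}
T^{\cdot\cdot}-\frac{g^{\cdot\cdot}}{q}=\sum_{d=1}^4\frac{E_{d-1}-E_d}{q}\,(-\Pi_d)+\mu\,kk .
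\end{equation}
This has the form \eqref{Q} with $\mathcal C=\cB$, so $S\in\cB$. We next show that $S\in\cB_\Sigma$.

Let $n$ be normal to $\Sigma$. For each generator $-\Pi$, the complementary projector $\Pi^\perp=g-\Pi$ is positive semidefinite, and $-\Pi(n,n)=-n^2+\Pi^\perp(n,n)$. If $n$ is timelike, every generator of $\cB$ is positive on $n$, and $S(n,n)=0$ forces $S=0$. If $n$ is null, $S(n,n)=0$ forces $\Pi n=n$ for each projector in $S$, and $k\propto n$ for each null dyad. The condition $Sn=0$ then removes the projectors, leaving a multiple of $nn$.

If $n$ is spacelike, $S$ equals its own tangential projection, so it suffices to project the generators. A null dyad projects to $vv$ with $v$ causal, and $-g$ projects to $-h$. For any other projector, choose an orthonormal basis $w_j$ of the range of $\Pi^\perp$ such that all but the first vector are tangent to $\Sigma$. Let $v$ be the tangential part of $w_1$, so that $v^2\le1$. The projection of $-\Pi$ is
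\begin{equation}
-\Pi'+vv,\qquad \Pi':=h-\sum_{j\geq2}w_jw_j,
\end{equation}
and $v$ lies in the range of the timelike projector $\Pi'$. If $v$ is causal or zero, both terms belong to $\cB_\Sigma$. Otherwise $v=se$, with $e$ a unit spacelike vector and $0<s\leq1$. The projection is then $(1-s^2)(-\Pi')+s^2(-\Pi'+ee)$, which again belongs to $\cB_\Sigma$. The Appendix supplies the converse, and we arrive at the classification.

\result{3}{Consider shells that are limits of admissible solutions of the MEMe model with $\hat\rho\ge0$. For $q<0$, the possible surface stresses are exactly the elements of $\cN_\Sigma$. For $q>0$, they are exactly the elements of $\cB_\Sigma$; if condition \eqref{B} is also imposed, with any fixed $b>1$, they are exactly the elements of $\cN_\Sigma$.}

For a diagonal surface stress on a timelike hypersurface, $S\in\cB_\Sigma$ is equivalent to
\begin{equation}\label{pentagon}
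\sigma+P_i\geq0,\qquad\sigma\geq P_1+P_2,\qquad\sigma\geq|P_1-P_2| .
\end{equation}
To see this, fix the frame. The diagonal entries of the generators are $(1,-1,-1)$ for a wall, $(v_0^2,v_1^2,v_2^2)$ with $v$ causal for dust or null dust, and $(1+e_0^2,\,e_1^2-1,\,e_2^2-1)$ with $e_1^2+e_2^2=1+e_0^2$ for strings. Each satisfies the inequalities \eqref{pentagon}, and so does any sum of them.

Conversely, these inequalities define a pentagon in the plane $(P_1/\sigma,P_2/\sigma)$. Its vertex $(-1,-1)$ is a wall, the vertices $(-1,0)$ and $(0,-1)$ are strings, and $(1,0)$ and $(0,1)$ are pairs of opposite null streams. The shells \eqref{edge} form the edge joining the last two vertices. For comparison, the dominant energy condition allows the whole square $|P_i|\leq\sigma$. Isotropic shells must have $-\sigma\le P\le\sigma/2$, so stiff shells are excluded for both signs of $q$.

\subsection{Junction conditions in the Jordan frame}

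A shell outside $\cN_\Sigma$ violates condition \eqref{B}, so the Jordan frame stress inside it is large compared with $1/q$. We now compute the effect of this on the junction condition.

Let $q>0$, let $\ell$ be the Einstein frame distance from a timelike $\Sigma$, and let the layer occupy $|\ell|\leq d_\epsilon$, with $d_\epsilon\to0$. We assume that its stress has a fixed shape. Precisely, in an adapted orthonormal frame, $T$ splits into a normal pressure $p_n$ and a tangential block $T_\parallel$, with
\begin{equation}\label{layer}
p_n=O(1),\qquad T_\parallel=f_\epsilon(\ell)\,S+O(1),
\end{equation}
where $f_\epsilon\ge0$ and $\int f_\epsilon\,d\ell\to1$. We also assume that the eigenvalues of $E$ are bounded away from zero, and that those of $S$ are negative, so that the shell is under tension in both directions.

By Eq.~\eqref{map}, $A$ splits into blocks $A_\parallel$ and $A_n$, with $0<A_n<4$. The Jordan frame distance is $d\hat\ell=A_n\,d\ell$, so the surface stress of the matter is
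\begin{equation}
\fS:=\lim_{\epsilon\to0}\int\fT_\parallel\,d\hat\ell=\lim_{\epsilon\to0}\int A_n\fT_\parallel\,d\ell .
\end{equation}
Equation~\eqref{map} also gives
\begin{gather}
qA_n\fT_\parallel=A_nI-\Phi(E_\parallel,E_n),\\
\Phi(X,x):=\frac{(\tr X+x)^3}{64\det X}\,X .
\end{gather}
The function $\Phi$ is homogeneous of degree one and smooth near $(-S,0)$. Where $f_\epsilon$ exceeds a sufficiently large constant, it follows that
\[
\Phi(E_\parallel,E_n)=qf_\epsilon\,\Phi(-S,0)+O(1).
\]
Elsewhere this holds trivially, because $E_\parallel$ is bounded and its determinant is bounded below. Integrating across the layer, we find
\begin{equation}
\fS=\frac{(\tr S)^3}{64\det S}\,S .
\end{equation}
The prefactor is unchanged when $S$ is rescaled, so this relation is easily inverted.

\result{4}{For the layers \eqref{layer}, the Israel condition \eqref{Israel} takes the form
\begin{equation}\label{JIsrael}
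\llbracket K^a{}_b-K^c{}_c\,\delta^a{}_b\rrbracket=-\kappa\,\frac{64\det\fS}{(\tr\fS)^3}\,\fS^a{}_b ,
\end{equation}
for every $q>0$ and every profile $f_\epsilon$.}

Since $q$ has dropped out, the thin-layer limit does not commute with the limit $q\to0$. Where $f_\epsilon\to\infty$, one has $A_n\to0$ and $A_\parallel\to4S/\tr S$, whatever the values of $A$ on the two sides. The factor in Eq.~\eqref{JIsrael} is the determinant of this limit. It is at most $(4/3)^3$, with equality only when $\fS\propto I$.

As an example, consider a wall made of a canonical scalar field $\phi(\ell)$ with any potential $V\geq0$, which may depend on $\epsilon$. With a dot denoting $d/d\hat\ell$, we have $\fT_\parallel=-\hat\rho I$ and
\begin{equation}\label{scalar}
\hat\rho=\tfrac12\dot\phi^2+V,\qquad\hat p_n=\tfrac12\dot\phi^2-V .
\end{equation}
The quantity $\sqrt{2V}\,|\dot\phi|=(\hat\rho^2-\hat p_n^2)^{1/2}$ lies between $\hat\rho-|\hat p_n|$ and $\hat\rho$. The NEC gives $E_\parallel\ge E_n$, so $A_\parallel\geq1$, and therefore $qA_n\hat p_n=A_n-E_n/\det A_\parallel=O(1)$. Hence $\fS=-\sigma_0I$, where $\sigma_0:=\lim\int\sqrt{2V}\,|d\phi|$ is the usual flat space tension. The tension that gravitates is
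\begin{equation}\label{6427}
\sigma=\frac{64}{27}\,\sigma_0 .
\end{equation}

Such walls exist. Let $ds_3^2$ be the unit three-dimensional de Sitter metric, and take
\begin{equation}
ds^2=d\ell^2+a^2ds_3^2,\qquad a=R_0-\epsilon\ln\cosh(\ell/\epsilon),
\end{equation}
with $|\ell|\le R_0/2$ and $\epsilon<R_0/2$. The Einstein equations give $T_\parallel=-\rho I$ and
\begin{equation}
\kappa\rho=\frac{2a+\epsilon}{\epsilon a^2\cosh^2(\ell/\epsilon)},\quad
\kappa p_n=\frac{-3}{a^2\cosh^2(\ell/\epsilon)} .
\end{equation}
Since $a>\epsilon$, we have $\rho+p_n>0$, and the eigenvalues of $E$ exceed one. Equation~\eqref{map} then defines an admissible solution with $\hat\rho+\hat p_n>0$ and $\hat\rho-\hat p_n>0$. Equation~\eqref{scalar} defines a strictly monotonic $\phi$ and a positive function $V(\phi)$, and Eq.~\eqref{cons} implies the Klein--Gordon equation.

The assumptions \eqref{layer} hold with $d_\epsilon=\sqrt\epsilon$, and the matter outside the layer is exponentially small. The limit is the vacuum wall of Refs.~\cite{Vilenkin,IS}, with $\sigma=4/(\kappa R_0)$. Its radius is thus $R_0=27/(16\kappa\sigma_0)$, in place of the value $4/(\kappa\sigma_0)$ found in general relativity.

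\section{Sharp gradients}\label{sec:SG}

\subsection{Static case}

Reference~\cite{FMC} found a regular Einstein frame geometry for one steep stellar profile in the MEMe model. Result~2 gives a bound for all profiles. Consider an admissible static, spherically symmetric solution with a regular center and monotonic areal radius $r$, and let condition \eqref{B} hold with $b=1$. Denote the radial and transverse pressures by $p_r$ and $p_t$, and the mean density by $\bar\rho:=3r^{-3}\int_0^r\rho\,s^2ds$. The independent orthonormal components of the Riemann tensor are
\begin{equation}
\begin{aligned}
R_{\theta\varphi\theta\varphi}&=\tfrac{\kappa}{3}\bar\rho,\qquad
R_{r\theta r\theta}=\tfrac{\kappa}{6}(3\rho-\bar\rho),\\
R_{t\theta t\theta}&=\tfrac{\kappa}{6}(3p_r+\bar\rho),\\
R_{trtr}&=\tfrac{\kappa}{6}(3\rho-3p_r+6p_t-2\bar\rho).
\end{aligned}
\end{equation}
By Eq.~\eqref{window}, each of $\rho,\bar\rho,p_r,p_t$ is smaller than $3/|q|$ in magnitude. Every component is therefore bounded by $7\kappa/|q|$, however steep or anisotropic the matter distribution is.

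Next, consider timelike shells that are limits of spherically symmetric admissible solutions. For such solutions $p_t$ is an eigenvalue of $T$. If $q>0$, then $p_t<1/q$, so the surface pressure obeys $P\leq0$. If condition \eqref{B} holds, then $p_t$ is bounded and $P=0$. Equation~\eqref{edge} then gives $\sigma=0$, and there is no shell at all.

It was suggested in Ref.~\cite{FMC} that the MEMe model may contain gravastars. In the thin-shell version \cite{VW}, a static shell of radius $R_0$ separates a de Sitter interior from a Schwarzschild exterior of mass $M>0$. With $z_-=1-H^2R_0^2$ and $z_+=1-2GM/R_0$, both in $(0,1)$, Eq.~\eqref{Israel} requires
\begin{equation}
\kappa R_0P=\frac{1+z_+}{2\sqrt{z_+}}-\frac{2z_--1}{\sqrt{z_-}} .
\end{equation}
The first fraction exceeds one and the second is less than one, so $P>0$. Hence, for either sign of $q$, such a gravastar is not a limit of spherically symmetric admissible solutions with $\hat\rho\geq0$. Configurations with a thick crust are not excluded by this argument.

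\subsection{Dynamical case}

The restrictions on spherical shells just obtained do not use staticity. This bears on the observation of Ref.~\cite{FMC} that, for $q<0$, an effective force compresses a thick shell of dust toward a thin one. That process cannot produce a singular timelike hypersurface while the solution remains admissible.

The restriction is already visible at finite thickness. Let a layer have Einstein frame thickness $d$ and column density $\sigma=\int\rho\,d\ell$, both measured orthogonally to the flow. For $b=1$, Eq.~\eqref{window} gives
\begin{equation}
d>|q|\,\sigma\quad(q<0),\qquad d>\frac{q\,\sigma}{3}\quad(q>0).
\end{equation}
A layer with $q<0$ must therefore stop contracting, or leave the smooth subcritical regime, by the time its thickness reaches $|q|\sigma$.

\section{Final remarks}\label{sec:FR}

We have shown that the junction conditions of Ref.~\cite{FMC} must be supplemented by an algebraic restriction on the surface stress, and we have found that restriction exactly. With a regular coupling tensor, and in the MEMe model with $q<0$ and nonnegative density, only null dust can form a shell. The MEMe model with $q>0$ also allows dust, strings and walls. For shells under tension, the gravitational field is then related to the stress of the matter by the nonlinear law \eqref{JIsrael}.

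These statements have some limitations. They assume the NEC and, in the MEMe model, subcritical matter. The converse statements are local, and they use conserved energy-momentum tensors without a prescribed equation of state. The scalar wall is the one case in which we have supplied a matter Lagrangian. We have not examined stability.

Finally, shells outside $\cN_\Sigma$ require Jordan frame tensions far above $1/q$. If the MEMe model is regarded as an effective theory with cutoff $1/|q|$, these shells lie beyond its range, and null dust is the only possibility for both signs of $q$. If it is regarded as a classical theory valid at all densities, Eq.~\eqref{6427} is a departure from general relativity that persists for arbitrarily small positive $q$.

\appendix*
\section{Construction of the shells}

Here we prove the converse parts of Results~1 and~3. By Eq.~\eqref{cons}, it is enough to find metrics for which $T=G/\kappa$ obeys the NEC and has suitable eigenvalues. These must be small in a general theory with a GR limit. In the MEMe model, it suffices that $E$ have positive eigenvalues.

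For a null hypersurface, take
\[
ds^2=-2\,du\,dv+a(u)^2(dx^2+dy^2),
\]
with $-2a''/a=\kappa\mu\,\epsilon^{-1}f(u/\epsilon)$ and $a=1$ before the pulse. Here $\mu\geq0$, and $f\geq0$ is a smooth bump of unit integral. The source is null dust, all of whose eigenvalues vanish. On a small fixed interval in $u$, the metrics converge to the required shell.

For a timelike hypersurface, take
\begin{equation}
ds^2=d\ell^2+\eta_{ij}\theta^i\theta^j,\qquad\theta^i=\theta^i{}_a(\ell)\,dy^a,
\end{equation}
with $\theta'=K\theta$ and $\theta(0)=I$. The $\eta$-symmetric matrix $K(\ell)$ is the extrinsic curvature in this frame. Define the quadratic form $C(K):=(\tr K)^2-\tr K^2$. The mixed normal-tangential components of $G$ vanish, and the remaining Einstein equations are
\begin{align}
\kappa p_n&=\tfrac12C(K),\label{pn}\\
K'&=-\kappa\left[T_\parallel-\tfrac12(\tr T_\parallel)I\right]-(\tr K)K+\tfrac14C(K)I .\label{ode}
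\end{align}

Write $S=\sum_jS_j$, where each $S_j$ is a nonnegative multiple of one generator. Let $f_j\geq0$ be smooth bumps of unit integral, with disjoint supports arranged in order in $(-1,1)$. For a constant $\rho_0>0$, we prescribe
\begin{equation}
T_\parallel=\frac1\epsilon\sum_jf_j(\ell/\epsilon)\,S_j-\rho_0I .
\end{equation}
We solve Eq.~\eqref{ode} with $K(-\epsilon)=K_-$, and let Eq.~\eqref{pn} define $p_n$. In the variable $x=\ell/\epsilon$, Eq.~\eqref{ode} is a regular perturbation problem. For $|x|\leq1$, it gives $K=K_*(x)+O(\epsilon)$, where
\begin{equation}
K_*(x)=K_--\kappa\sum_j\left[S_j-\tfrac12(\tr S_j)I\right]\int_{-1}^xf_j .
\end{equation}

The solution extends to an interval $|\ell|\leq L$ independent of $\epsilon$. On it $K$ is bounded, and it converges for $\ell\ne0$. The metrics therefore converge uniformly, their first derivatives converge in $L^2$, and the limit is a shell with surface stress $S$. Outside the layer, the Bianchi identity gives
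\begin{equation}\label{lin}
(p_n+\rho_0)'=-(\tr K)(p_n+\rho_0).
\end{equation}
Since
\[
T^{\cdot\cdot}=-\rho_0\,g^{\cdot\cdot}+(p_n+\rho_0)\,nn+\frac1\epsilon\sum_jf_jS_j,
\]
the NEC holds everywhere provided that $p_n+\rho_0>0$ in the layer. It remains to choose $K_-$ and $\rho_0$.

First let $S\in\cN_\Sigma$. By Sec.~\ref{sec:SH}, we may write $S=\sum_{j=1}^3c_jk_jk_j$, with $c_j\geq0$ and $k_1,k_2,k_3$ a null basis of the tangent space of $\Sigma$. For null $k$, one has
\begin{equation}
C(K-t\,kk)=C(K)+2t\,K(k,k).
\end{equation}
Thus $C(K_*)$ is independent of $x$ if
\begin{equation}\label{affine}
K_-(k_j,k_j)=\kappa\sum_{i<j}c_i\,(k_i\cdot k_j)^2,\qquad j=1,2,3 .
\end{equation}
These equations fix the diagonal entries of $K_-$ in the basis $k_j$. Their solutions form an affine space, whose directions are the forms $W$ with $W(k_j,k_j)=0$ for all $j$.

One such direction is $I$, with $C(I)=6$. Another is $W=ev+ve$, where $e$ is a unit vector orthogonal to $k_1$ and $k_2$, and $v\neq0$ is a combination of $k_1$ and $k_2$ orthogonal to $k_3$. The vector $v$ is not parallel to $k_3$, so it is spacelike, and $C(W)=-2v^2<0$. Hence $C$ takes both signs on the affine space \eqref{affine}, and we can choose $K_-$ in it with $C(K_-)=0$.

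With this choice, $p_n=O(\epsilon)$ in the layer. Set $\rho_0=\sqrt\epsilon$. By Eq.~\eqref{lin}, $p_n+\rho_0$ is positive and $O(\sqrt\epsilon)$ on all of $|\ell|\leq L$. The eigenvalues of $T$ are $-\rho_0$ (three times) and $p_n$, and they tend to zero. The solutions are therefore admissible for small $\epsilon$ in any theory with a GR limit, and both sides tend to vacuum. In the MEMe model, $\tr A=4$ implies $|A|=1+O(\epsilon)$, so $\hat\rho=\sqrt\epsilon+O(\epsilon)$ is positive, and condition \eqref{B} holds for any $b>1$.

Now let $S\in\cB_\Sigma$, in the MEMe model with $q>0$. Take $K_-=s\diag(0,1,-1)$. Then $C(K_*)=-2s^2+O(s)$ uniformly in $x$, and we fix $s$ so large that $C(K_*)<0$. Choose $\rho_0>\max_x|C(K_*)|/(2\kappa)$. For small $\epsilon$ and $L$, we have $-\rho_0<p_n<0$ on $|\ell|\leq L$. Each $S_j$ has nonpositive eigenvalues, so all eigenvalues of $T$ are negative, and those of $E$ exceed one. Since $|A|\leq1$, those of $J$ exceed one as well. The solutions are thus admissible and have $\hat\rho>0$, which completes the proof.

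\end{document}
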